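\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Ub}{U_q(\widehat{\mathfrak b}_-)}
\newcommand{\Un}{U_q(\widehat{\mathfrak n}_-)}
\newcommand{\An}{A_q^{(n)}}
\newcommand{\Uq}{U_q^{(n)}}
\newcommand{\cA}{\mathcal A_q^{(n)}}
\newcommand{\cU}{\mathcal U_q^{(n)}}
\newcommand{\cL}{\mathcal L}
\newcommand{\Iq}{I_q^{(n)}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{Lattice Toda theory and quantum homogeneous spaces:\\
a short proof of Grunspan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
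D'apr\`es un th\'eor\`eme de Grunspan, l'espace des phases quantique du
syst\`eme de sinus-Gordon sur un r\'eseau fini est birationnel \`a un espace
homog\`ene quantique. Nous en donnons une preuve courte. Les deux \'etapes les
plus longues de la preuve originale sont remplac\'ees par deux r\'ecurrences de
quelques lignes sur le nombre de variables.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
The Borel subalgebra $\Ub$ of $U_q(\widehat{\mathfrak{sl}}_2)$ acts on the
$q$-commuting variables of the lattice sine-Gordon system. Grunspan proved that
the first coefficients of a quantum continued fraction generate a quantum
homogeneous space birational to this phase space, and he determined its
relations and its stabilizer. We give a short proof of the whole theorem. The
two longest steps of the original proof are replaced by two inductions of a few
lines on the number of variables. The first shows that the continued fraction
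satisfies a pair of Riccati equations. The second shows that an invariant
polynomial in the inverse variables is constant. The duality statement follows
at once, and the stabilizer is found by counting dimensions.
\end{abstract}

\noindent\textbf{AMS classification:} 17B37, 81R50.

\smallskip
\noindent\textbf{Key words:} lattice Toda theory, quantum continued fraction,
Riccati equation, quantum homogeneous space.

\setcounter{section}{-1}
\section{Introduction}

The quantum lattice sine-Gordon system goes back to Izergin and Korepin
\cite{IK}. Enriquez and Feigin \cite{EF} related the classical lattice
variables to homogeneous spaces of a Borel subgroup of $\widehat{SL}_2$, and
Grunspan \cite{G1} quantized this relation. His later paper \cite{G2} treats
the infinite lattice and its integrals of motion. We know of no proof of the
main theorem of \cite{G1} other than the original one.

Most of that proof is spent on two points. The action of $\Ub$ on the
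generators is obtained from multiple $q$-binomial identities
\cite[\'E3]{G1}. The duality with a quotient of $\Ub$ is obtained by passing to
an $R$-matrix presentation of $\Ub$, computing how its generators act, and
proving that the pairing is triangular \cite[\'E7]{G1}. We need none of these
computations: Lemmas \ref{riccati} and \ref{invariants} take their place.

The other steps follow the ideas of \cite{G1}, with shorter calculations. These
ideas are the $q$-binomial theorem for the expansion of the fraction, the Lax
matrix for the commutation relations, and leading terms for linear
independence. At $q=1$, the recursion \eqref{rec} and its compatibility with
the action are in \cite[\S5]{EF}. Deducing non-degeneracy from the absence of
invariants is a standard device; compare \cite[1.2.15]{L} and \cite{BS}.

\section{The lattice system}

The objects are those of \cite{G1}. Fix $n\ge1$, and put $N=2n$ and
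$\Lambda=\CC[q,q^{-1}]$. Throughout, $\lambda$ is a central indeterminate and
$s=-\lambda^{-1}$.

\subsection{Definition of $\An$.}

Write $(z_1,\dots,z_N)=(x_1,y_1,\dots,x_n,y_n)$, with $\deg x_i=1$ and
$\deg y_i=-1$. The $\Lambda$-algebra $\An$ has generators $z_j^{\pm1}$ and
relations $z_iz_j=q^{\deg z_i\deg z_j}z_jz_i$ for $i<j$. It is a quantum torus,
hence a Noetherian domain with the ordered Laurent monomials as a basis. Let
$A_m$ be the subalgebra generated by $z_1^{\pm1},\dots,z_m^{\pm1}$. Then
\begin{equation}\label{comm}
Pz_m=q^{\deg P\deg z_m}z_mP\qquad\text{for homogeneous }P\in A_{m-1}.
\end{equation}
For homogeneous elements we set $[P,Q]_q=PQ-q^{\deg P\deg Q}QP$.

\subsection{The algebra $\Ub$ and its action.}

The Hopf algebra $\Ub$ has generators $e_\pm,k^{\pm1}$, relations
$ke_\pm k^{-1}=q^{\pm1}e_\pm$ and
\[
e_\pm^3e_\mp-(q+1+q^{-1})(e_\pm^2e_\mp e_\pm-e_\pm e_\mp e_\pm^2)
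-e_\mp e_\pm^3=0,
\]
and coproduct $\Delta k=k\otimes k$,
$\Delta e_\pm=e_\pm\otimes1+k^{\pm1}\otimes e_\pm$. The subalgebra generated by
$e_\pm$ is $\Un$. With $\Sigma^+=\sum x_i$ and $\Sigma^-=\sum y_i$, the
formulas
\[
k.P=q^{\deg P}P,\qquad e_\pm.P=\frac{[\Sigma^\pm,P]_q}{q-1}
\]
make $\An$ a $\Ub$-module algebra. Indeed, $\Sigma^\pm$ satisfy the Serre
relations above (this is Feigin's homomorphism \cite[\S3]{IM},
\cite[\S3]{EF}). The formulas give the resulting adjoint action, with $e_\pm$
divided by $q-1$. The division is possible because $\An$ is commutative modulo
$q-1$.

Give $x_i$ and $e_+$ the \emph{weight} $\alpha_+$, give $y_i$ and $e_-$ the
weight $\alpha_-$, and give $k$ the weight $0$. The action respects this
grading by $\ZZ\alpha_+\oplus\ZZ\alpha_-$, which refines the degree. We put
$\delta=\alpha_++\alpha_-$.

\subsection{Definition of the $u_i$ and of $\Uq$.}

Gaussian binomial coefficients are formed from $[r]=(q^r-1)/(q-1)$, with
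$\qb{r}{0}=1$ for all $r$ and $\qb{r}{l}=0$ for $l>\max(0,r)$. Set
\[
F_q(r_1,\dots,r_m)=\prod_{j=1}^{m-1}\qb{r_j+r_{j+1}-1}{r_{j+1}},
\qquad \tau_j=(z_jz_{j+1})^{-1},
\]
and, for $i\ge1$,
\begin{equation}\label{defu}
u_i=\sum_{\nu\in\NN^{N-1},\ |\nu|=i-1}F_q(\nu_{N-1},\dots,\nu_1)\,
\tau_1^{\nu_1}\cdots\tau_{N-1}^{\nu_{N-1}}z_N^{-1}.
\end{equation}
This element has degree $1$ and weight $-(i-1)\delta-\alpha_-$. The subalgebra
generated by $u_1,\dots,u_N$ is $\Uq$.

\subsection{Definition of $\cA$ and $\cU$.}

Let $p=q^{1/2}$ and $\kappa=\lambda-q\mu$. In the basis $11,12,21,22$ of
$\CC^2\otimes\CC^2$, put
\[
H=\operatorname{diag}(1,p,p,1),\qquad
R=\operatorname{diag}(\kappa,R_0,\kappa),\qquad
R_0=\begin{pmatrix}p(\lambda-\mu)&(1-q)\mu\\
(1-q)\lambda&p(\lambda-\mu)\end{pmatrix}.
\]
These are the matrices of \cite{G1} up to scalar factors. Consider a matrix
$\cL(\lambda)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
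polynomials in $\lambda$, with $a,b$ of degree $n-1$, with $c,d$ of degree $n$,
and with $\cL(0)$ upper unitriangular. The algebra $\cA$ is generated by their
coefficients and by inverses of the four leading coefficients, subject to
\begin{gather}
R\,\cL^1H\cL^2=\cL^2H\cL^1R,\label{RLL}\\
a(q\lambda)\bigl(d(\lambda)-c(\lambda)a(\lambda)^{-1}b(\lambda)\bigr)=1.
\label{det}
\end{gather}
Here $\cL^1=\cL(\lambda)\otimes1$ and $\cL^2=1\otimes\cL(\mu)$, and
\eqref{det} is read in power series in $\lambda$. Each entry of \eqref{RLL}
has coefficients in $\Lambda$ after division by a power of $p$, so $\cA$ is a
$\Lambda$-algebra. Expand
\[
d(\lambda)^{-1}c(\lambda)=\sum_{i\ge1}\tilde u_is^{i-1}.
\]
The subalgebra generated by $\tilde u_1,\dots,\tilde u_N$ is $\cU$.

\subsection{The Lax matrix and the homogeneous space $X_n$.}\label{classical}

Put
\[
G_{2i-1}=\begin{pmatrix}1&0\\\lambda x_i&1\end{pmatrix},\quad
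G_{2i}=\begin{pmatrix}1&y_i\\0&1\end{pmatrix},\quad
L_m=G_1\cdots G_m=\begin{pmatrix}a_m&b_m\\c_m&d_m\end{pmatrix}.
\]
The group $\widehat B_-=\{g\in SL_2(\CC[[s]]):g_{12}(0)=0\}$ acts transitively
on the right on $X_n=\CC[s]/(s^N)$ by
$\rho\mapsto(\rho g_{11}+g_{21})/(\rho g_{12}+g_{22})$. Thus
$X_n=S\backslash\widehat B_-$, where $S$ is given by $g_{21}\equiv0\bmod s^N$.
The elements $\lambda^{-1}E_{12}$, $E_{21}$ and $\frac12(E_{11}-E_{22})$ of the
Lie algebra act by the vector fields
\begin{equation}\label{fields}
\dot\rho=s\rho^2,\qquad\dot\rho=1,\qquad\dot\rho=\rho.
\end{equation}
At $q=1$, the bracket $(PQ-QP)/(q-1)$ of $\An$ makes $(\CC^*)^N$ a Poisson
variety. The Poisson structure on $X_n$ used in \cite{G1} is the one for which
$\pi:(\CC^*)^N\to X_n$, $z\mapsto c_N/d_N$, is a Poisson map. This property
characterizes it, since we shall see that $\pi$ is dominant.

A \emph{quantization of the homogeneous space $X_n$} is a $\Ub$-module
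algebra, free over $\Lambda$, whose reduction modulo $q-1$ is the Poisson
algebra $\CC[X_n]$, with $e_+$, $e_-$ and $(k-1)/(q-1)$ reducing to the vector
fields \eqref{fields}.

\subsection{Drinfeld's generators.}\label{drinfeld}

This subsection is used only for T5. Let $q\in\CC^*$ not be a root of unity,
and adjoin to $\Ub$ a group-like square root $k^{1/2}$ of $k$, with
$k^{1/2}e_\pm k^{-1/2}=q^{\pm1/2}e_\pm$. Take $v=q^{1/2}$ or $v=q^{-1/2}$; the
argument is the same for both conventions. Damiani's root vectors
$E_\gamma\in\Un$, of weight $\gamma$, are defined by $E_{\alpha_\pm}=e_\pm$
and, for $r\ge1$,
\[
E_{r\delta}=v^{-2}E_{(r-1)\delta+\alpha_-}e_+-e_+E_{(r-1)\delta+\alpha_-},
\qquad
E_{r\delta+\alpha_\pm}
=\pm\frac{[E_\delta,E_{(r-1)\delta+\alpha_\pm}]}{v+v^{-1}}.
\]
We use the spanning half of her Poincar\'e--Birkhoff--Witt theorem
(\cite[p.~308]{D}; for $v$ not a root of unity it is stated in this form in
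\cite[\S1]{T}).

\medskip
\noindent\textbf{(PBW)} \emph{The algebra $\Un$ is spanned by the products of
root vectors that are non-decreasing for the order}
\[
E_{\alpha_+}<E_{\delta+\alpha_+}<\cdots<E_\delta<E_{2\delta}<\cdots
<E_{\delta+\alpha_-}<E_{\alpha_-}.
\]

Drinfeld's generators are expressed through root vectors by Beck's isomorphism
\cite{B}, \cite[Lemma 1.5]{BCP}. Up to non-zero scalars and powers of
$k^{1/2}$, we have, for $m\ge0$ and $l,r\ge1$,
\begin{equation}\label{dict}
f[-m]=E_{m\delta+\alpha_-},\qquad e[-l]=E_{(l-1)\delta+\alpha_+},\qquad
h[-r]=E_{r\delta}+Q_r,
\end{equation}
where $Q_r$ is a polynomial without constant term in
$E_\delta,\dots,E_{(r-1)\delta}$. The symbol $h[0]$ denotes the group-like
Cartan generator $k^{1/2}$, which is $a_{2,2}^{(0)}$ in \cite[\'E7]{G1}.

\section{The main theorem}

\begin{thm}[Grunspan \cite{G1}]\leavevmode
\begin{itemize}
\item[\bf T1.] The series $\sum_{i\ge0}(-1)^iu_{i+1}\lambda^{-i}$ is the
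expansion of the quantum continued fraction $V_Ny_n^{-1}$, where
\[
V_1=1,\qquad V_m=\bigl(1+V_{m-1}(\lambda z_{m-1}z_m)^{-1}\bigr)^{-1}.
\]
\item[\bf T2.] The algebra $\Uq$ is a $\Ub$-module subalgebra of $\An$, and
the two algebras have the same skew field of fractions. A complete set of
relations among $u_1,\dots,u_N$ is
\begin{equation}\label{rel}
q[u_i,u_j]=(q-1)\sum_{r=i}^{j-1}u_ru_{i+j-r}\qquad(1\le i<j\le N).
\end{equation}
\item[\bf T3.] The assignment $\tilde u_i\mapsto u_i$ is an isomorphism
$\cU\to\Uq$, and this algebra is a quantization of the homogeneous space
$X_n$.
\item[\bf T4.] Specialize $q$ to a non-zero complex number that is not a root
of unity, and adjoin $k^{1/2}$, acting by $k^{1/2}.P=q^{(\deg P)/2}P$. There
are a graded right Hopf ideal $\Iq$ of $\Ub$ (a right ideal that is also a
coideal) and a non-degenerate graded Hopf pairing
\[
\Ub/\Iq\times\Uq\longrightarrow\CC.
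\]
The pairing embeds the algebra $\Uq$ in $(\Ub/\Iq)^*$, which is its formal
completion. Thus $\Uq$ is the coinduced module
$(\CC\otimes_{\Iq}\Ub)^*$, where the dual is now the graded dual.
\item[\bf T5.] The right ideal $\Iq$ is generated by $h[0]-1$, the $h[-r]$
with $r\ge1$, the $e[-l]$ with $l\ge1$, and the $f[-m]$ with $m\ge2n$.
\end{itemize}
\end{thm}

\section{Plan of the proof}

There are six steps.
\begin{itemize}
\item[\bf S1.] We rewrite the continued fraction as
$w_m=(z_m-sw_{m-1})^{-1}$ and prove T1.
\item[\bf S2.] We apply $e_\pm$ to this recursion and obtain their action on
the $u_i$.
\item[\bf S3.] The Lax matrix defines a morphism $\cA\to\An$ sending
$\tilde u_i$ to $u_i$.
\item[\bf S4.] The last row of \eqref{RLL} gives the relations \eqref{rel}.
\item[\bf S5.] Leading terms give a basis of $\Uq$, and then T2 and T3.
\item[\bf S6.] The invariants of $e_\pm$ in $\Uq$ are the constants. This
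gives T4, and T5 follows by counting dimensions.
\end{itemize}

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proof of T1}

Define $w_m\in A_m[[s]]$ by
\begin{equation}\label{rec}
w_0=0,\qquad w_m=(z_m-sw_{m-1})^{-1}.
\end{equation}
We give $s$ degree $0$. By induction, $w_m$ is homogeneous of degree
$-\deg z_m$. Hence $w_{m-1}$ and $z_m$ have the same degree $\pm1$, and
\eqref{comm} gives
\begin{equation}\label{wz}
w_{m-1}z_m=qz_mw_{m-1}.
\end{equation}

\begin{prop}\label{expansion}
For $1\le m\le N$ and $r\ge0$, we have $w_m=V_mz_m^{-1}$ and
\[
w_m^r=\sum_{\nu\in\NN^{m-1}}s^{|\nu|}F_q(r,\nu_{m-1},\dots,\nu_1)\,
\tau_1^{\nu_1}\cdots\tau_{m-1}^{\nu_{m-1}}z_m^{-r}.
\]
\end{prop}

\begin{proof}
Both statements are clear for $m=1$. Let $m\ge2$ and
$\theta=z_m^{-1}w_{m-1}$, so that $w_m=(1-s\theta)^{-1}z_m^{-1}$. The series
$V_{m-1}$ has degree $0$, so it commutes with $z_m$. By induction
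$\theta=V_{m-1}\tau_{m-1}$, which proves the first statement.

By \eqref{wz}, $z_m^{-1}\theta=q\theta z_m^{-1}$. The $q$-binomial theorem
then gives
\[
w_m^r=\prod_{i=0}^{r-1}(1-q^is\theta)^{-1}\,z_m^{-r}
=\sum_{l\ge0}\qb{r+l-1}{l}s^l\theta^lz_m^{-r}.
\]
We have $\theta^l=q^{l(l+1)/2}w_{m-1}^lz_m^{-l}$ and likewise
$\tau_{m-1}^l=q^{l(l+1)/2}z_{m-1}^{-l}z_m^{-l}$. Therefore
$\theta^l=w_{m-1}^lz_{m-1}^l\tau_{m-1}^l$. Substitute the formula for
$w_{m-1}^l$ and put $\nu_{m-1}=l$.
\end{proof}

Since $F_q(1,\nu_{N-1},\dots,\nu_1)=F_q(\nu_{N-1},\dots,\nu_1)$, the case
$m=N$, $r=1$ is T1:
\begin{equation}\label{wN}
V_Ny_n^{-1}=w_N=\sum_{i\ge1}u_is^{i-1}.
\end{equation}

\section{Action of $\Ub$ on the $u_i$}

Put $\sigma_m=z_m+z_{m-2}+z_{m-4}+\cdots$, with $\sigma_0=\sigma_{-1}=0$, and
let $D_m=(q-1)^{-1}[\sigma_m,\,\cdot\,]_q$. Thus $e_-$ acts by $D_N$ and $e_+$
by $D_{N-1}$. From the definition and \eqref{comm},
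\begin{gather}
D_m=D_{m-2}+(q-1)^{-1}[z_m,\,\cdot\,]_q,\label{D1}\\
D_j(Pz_m^r)=(D_jP)z_m^r\qquad(j<m,\ r\in\ZZ).\label{D2}
\end{gather}
These operators act on series coefficientwise. If $g$ is homogeneous and
invertible, expanding the brackets shows that
\begin{equation}\label{D3}
D_j(g^{-1})=-q^{-\deg z_j\deg g}\,g^{-1}(D_jg)g^{-1}.
\end{equation}

\begin{lem}\label{riccati}
For $0\le m\le N$,
\[
D_mw_m\equiv q^{-1},\qquad D_{m-1}w_m\equiv sw_m^2\pmod{s^m}.
\]
\end{lem}

\begin{proof}
There is nothing to prove for $m=0$. For $m\ge1$, write $z=z_m$, $w=w_{m-1}$
and $g=z-sw$. By \eqref{wz}, $[z,g]_q=(1-q)z^2-s(1-q^2)zw$. So \eqref{D1},
\eqref{D2} and the induction hypothesis give, modulo $s^m$,
\begin{align*}
D_{m-1}g&=-sD_{m-1}w\equiv-q^{-1}s,\\
D_mg&=-sD_{m-2}w-z^2+s(1+q)zw\equiv-s^2w^2-z^2+s(zw+wz)=-g^2.
\end{align*}
Now apply \eqref{D3} to $w_m=g^{-1}$. The scalar factor there is $-q$ for
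$j=m-1$ and $-q^{-1}$ for $j=m$.
\end{proof}

Taking $m=N$ and using \eqref{wN}, we obtain, for $1\le i\le N$,
\begin{equation}\label{act}
e_+.u_i=\sum_{r=1}^{i-1}u_ru_{i-r},\qquad e_-.u_i=q^{-1}\delta_{i,1},\qquad
k.u_i=qu_i.
\end{equation}
In particular $\Uq$ is a $\Ub$-module subalgebra of $\An$.

\section{The morphism from $\cA$ to $\An$}

\begin{prop}\label{morphism}
The assignment $\cL\mapsto L_N$ defines an algebra morphism
$\varphi:\cA\to\An$, and $\varphi(\tilde u_i)=u_i$ for all $i$.
\end{prop}

\begin{proof}
The matrix $L_N(0)$ is upper unitriangular. The entries of $L_N$ are sums of
subwords of $z_1\cdots z_N$ in which the letters $x$ and $y$ alternate, each
$x$ carrying a factor $\lambda$. Their leading terms are therefore
\[
\begin{pmatrix}
\lambda^{n-1}z_2\cdots z_{N-1}&\lambda^{n-1}z_2\cdots z_N\\
\lambda^nz_1\cdots z_{N-1}&\lambda^nz_1\cdots z_N
\end{pmatrix},
\]
and the leading coefficients are invertible. Relation \eqref{RLL} is checked
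in the appendix.

For \eqref{det}, let $\omega_m$ be the column
$(-b_m(q\lambda),a_m(q\lambda))^{\mathsf T}$. The row $(a_m,b_m)$ is
$(a_{m-1}+\lambda b_{m-1}z_m,\,b_{m-1})$ for odd $m$, and
$(a_{m-1},\,b_{m-1}+a_{m-1}z_m)$ for even $m$. By \eqref{comm},
$z_mb_{m-1}=qb_{m-1}z_m$ in the first case and $z_ma_{m-1}=a_{m-1}z_m$ in the
second. In both cases $G_m\omega_m=\omega_{m-1}$. Hence
$L_N\omega_N=(0,1)^{\mathsf T}$. Eliminating $b_N(q\lambda)$ from these two
equations gives $(d_N-c_Na_N^{-1}b_N)(\lambda)\,a_N(q\lambda)=1$. This is
\eqref{det}, since $a_N(q\lambda)$ is an invertible power series.

Finally, $c_m=d_mw_m$ for all even $m$. This is true for $m=0$, and if it
holds for $m$, then
\begin{align*}
c_{m+2}&=c_m+\lambda d_mz_{m+1}=\lambda d_mw_{m+1}^{-1},\\
d_{m+2}&=c_{m+2}z_{m+2}+d_m=c_{m+2}(z_{m+2}-sw_{m+1})=c_{m+2}w_{m+2}^{-1}.
\end{align*}
So $d_N^{-1}c_N=w_N$, and we conclude by \eqref{wN}.
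\end{proof}

\section{Commutation relations}

\begin{prop}\label{relations}
The $\tilde u_i$ satisfy \eqref{rel}. Hence so do the $u_i$.
\end{prop}

\begin{proof}
Let a prime denote evaluation at $\mu$ instead of $\lambda$. Put
$t=-\mu^{-1}$, $X=d^{-1}c$ and $Y=d'^{-1}c'$. The entries $(22,11)$, $(22,22)$
and $(22,21)$ of \eqref{RLL} give $cc'=c'c$, $dd'=d'd$ and
\[
(\lambda-q\mu)dc'+(q-1)\mu\,d'c=q(\lambda-\mu)c'd.
\]
Multiply on the left by $(dd')^{-1}$ and on the right by $X$:
\[
(\lambda-q\mu)YX+(q-1)\mu X^2=q(\lambda-\mu)(dd')^{-1}cc'.
\]
The right side changes sign when $\lambda$ and $\mu$ are exchanged. Adding the
exchanged identity and multiplying by $-st$, we get
\[
(t-qs)YX+(s-qt)XY+(q-1)(sX^2+tY^2)=0,
\]
that is,
\[
q[X,Y]=(q-1)(tY-sX)\,\frac{X-Y}{s-t}.
\]
The last factor is $\sum_{i,j\ge1}\tilde u_{i+j}s^{i-1}t^{j-1}$. The
coefficient of $s^{i-1}t^{j-1}$ in this identity is \eqref{rel}.
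\end{proof}

\section{Proof of T2 and T3}

\begin{lem}\label{basis}
The ordered monomials $u_1^{r_1}\cdots u_N^{r_N}$ are linearly independent in
$\An$. They remain so when $q$ is specialized to any non-zero complex number.
\end{lem}

\begin{proof}
The coefficient in \eqref{defu} vanishes if $\nu_{r+1}=0<\nu_r$ for some $r$.
Since $|\nu|=i-1$, it follows that, for $i\le N$ and $j=N+1-i$,
\begin{equation}\label{lead}
u_i=\tau_j\cdots\tau_{N-1}z_N^{-1}
+\bigl(\text{a polynomial in }z_{j+1}^{-1},\dots,z_N^{-1}\bigr).
\end{equation}
Order the monomials $z_1^{-l_1}\cdots z_N^{-l_N}$ lexicographically by
$(l_1,\dots,l_N)$. The leading exponent of $u_i$ is $(0,\dots,0,1,2,\dots,2)$,
with $1$ in position $j$. These $N$ vectors are linearly independent. So
distinct ordered monomials in the $u_i$ have distinct leading exponents, and
their leading coefficients are powers of $q$.
\end{proof}

Let $\mathcal M$ be the $\Lambda$-algebra with generators $T_1,\dots,T_N$ and
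relations \eqref{rel}. They can be written
\begin{equation}\label{straight}
T_jT_i=q^{-1}T_iT_j-(1-q^{-1})\sum_{i<r<j}T_rT_{i+j-r}\qquad(i<j).
\end{equation}
This expresses any word that is not ordered through lexicographically smaller
words of the same length, so the ordered monomials span $\mathcal M$.
Propositions \ref{relations} and \ref{morphism} give surjections
\[
\mathcal M\longrightarrow\cU\longrightarrow\Uq,\qquad
T_i\mapsto\tilde u_i\mapsto u_i.
\]
The composite is injective by Lemma \ref{basis}. Hence both maps are
isomorphisms, and the ordered monomials form a basis of $\Uq$.

This basis and \eqref{straight} show that $\Uq$ is an iterated Ore extension
of $\Lambda$, with automorphisms $u_i\mapsto q^{-1}u_i$. It is thus a
Noetherian domain and has a skew field of fractions. By \eqref{lead}, that skew
field contains $z_N,z_{N-1},\dots,z_1$ in turn. With \eqref{act}, this proves
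T2.

Write a point of $X_n$ as $\rho=\sum_{i=1}^N\rho_is^{i-1}$. By Proposition
\ref{morphism}, $\pi^*\rho_i$ is $u_i$ at $q=1$. By Lemma \ref{basis} at
$q=1$, the map $\pi^*$ is injective and identifies $\CC[X_n]$ with the Poisson
subalgebra $\Uq/(q-1)$ of $\An/(q-1)$. Explicitly,
$\{\rho_i,\rho_j\}=\sum_{r=i}^{j-1}\rho_r\rho_{i+j-r}$ for $i<j$. The action
\eqref{act} reduces to the vector fields \eqref{fields}. This proves T3.

\section{End of the proof}

From now on $q\in\CC^*$ is not a root of unity, and $\Ub$ contains
$k^{\pm1/2}$. By Lemma \ref{basis} the ordered monomials are still a basis of
$U:=\Uq\subset\An$. So the weights of $U$ lie in
$-(\NN\alpha_++\NN\alpha_-)$, its weight spaces $U_{-\gamma}$ have finite
dimension, and $U_0=\CC$.

\subsection{The invariants.}

\begin{lem}\label{invariants}
Let $P$ be a polynomial in $z_1^{-1},\dots,z_m^{-1}$ such that
$D_mP=D_{m-1}P=0$. Then $P$ is constant.
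\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume that $P$
is non-zero and homogeneous. Put $z=z_m$ and $\eta=\deg z$. Write
$P=\sum_{r=i}^{j}P_rz^{-r}$, where $0\le i\le j$, the $P_r$ are polynomials in
$z_1^{-1},\dots,z_{m-1}^{-1}$, and $P_i,P_j\ne0$. By \eqref{D1}, \eqref{D2}
and \eqref{comm}, the hypothesis says that
\[
\sum_r(D_{m-1}P_r)z^{-r}=0,\qquad
\sum_r(D_{m-2}P_r)z^{-r}
+\sum_r\frac{q^{-\eta\deg P_r}-q^{\eta\deg P}}{q-1}\,P_rz^{1-r}=0.
\]
All the coefficients lie in $A_{m-1}$. Those of $z^{-j}$ give
$D_{m-1}P_j=D_{m-2}P_j=0$, so $P_j$ is constant. Hence $\deg P=-\eta j$ and
$\deg P_i=\eta(i-j)$. The coefficient of $z^{1-i}$ in the second equation now
gives $q^{j-i}=q^{-j}$, that is, $i=2j$. As $0\le i\le j$, we get $j=0$, and
$P=P_0$ is constant.
\end{proof}

\subsection{The non-degenerate pairing.}

The projection $\varepsilon:U\to U_0=\CC$ is an algebra morphism. For
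$x\in\Ub$ and $P\in U$, put $\langle x,P\rangle=\varepsilon(x.P)$. As in
\cite{G1}, let
\[
\Iq=\{x\in\Ub:\langle x,U\rangle=0\},\qquad C=\Ub/\Iq.
\]
An element of weight $\gamma$ pairs only with $U_{-\gamma}$, so $\Iq$ is
graded. The form $\langle\,\cdot\,,1\rangle$ is the counit, and
\begin{equation}\label{hopf}
\langle xy,P\rangle=\langle x,y.P\rangle,\qquad
\langle x,PQ\rangle=\langle\Delta x,P\otimes Q\rangle.
\end{equation}
The first identity shows that $\Iq$ is a right ideal. The second shows that it
is a coideal, because $C\otimes C$ embeds in $(U\otimes U)^*$.

The induced pairing $C\times U\to\CC$ has no kernel in $C$, by definition. Let
$P\in U$ be non-zero. The operators $e_\pm$ raise weights, so all sufficiently
long words in $e_+,e_-$ kill $P$. Choose a word $x$ of maximal length with
$x.P\neq0$. Then $e_+$ and $e_-$ kill $x.P$, which is a polynomial in the
$z_j^{-1}$. By Lemma \ref{invariants} it is a non-zero constant. Thus
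$\langle x,P\rangle\ne0$, and the pairing is non-degenerate.

It follows that
\begin{equation}\label{dual}
C_\gamma^*\simeq U_{-\gamma}\qquad\text{for every weight }\gamma.
\end{equation}
So $U$ is the graded dual of $C=\CC\otimes_{\Iq}\Ub$, and the full dual $C^*$
is the formal completion $\prod_\gamma U_{-\gamma}$. By \eqref{hopf}, these
identifications respect the products and the actions of $\Ub$. This proves T4.

\subsection{Computation of $\Iq$.}

Put $f_i=E_{(i-1)\delta+\alpha_-}$; its weight is opposite to that of $u_i$.
Let $J$ be the right ideal generated by $k^{1/2}-1$ and by all the root vectors
other than $f_1,\dots,f_N$. Root vectors commute with $k^{1/2}$ up to non-zero
scalars, so \eqref{dict} shows that $J$ is the ideal described in T5.

Clearly $k^{1/2}-1\in\Iq$. A root vector $E_\gamma$ has non-zero weight and
degree $1$, $0$ or $-1$, whereas a product of $r$ elements $u_i$ has degree
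$r$. Hence $U_{-\gamma}=0$ unless $E_\gamma$ is one of $f_1,\dots,f_N$. All the
other root vectors therefore lie in $\Iq$, and $J\subset\Iq$.

Since $k^{1/2}-1\in J$, the algebra $\Un$ maps onto $\Ub/J$. A non-empty
product as in (PBW) lies in $J$ unless its first factor is one of
$f_1,\dots,f_N$. These are the $N$ largest root vectors, so in that case all
its factors are among them. Thus $\Ub/J$ is spanned by the monomials
$f_N^{r_N}\cdots f_1^{r_1}$, whose weights are opposite to those of the basis
elements $u_1^{r_1}\cdots u_N^{r_N}$. With \eqref{dual}, this gives
\[
\dim(\Ub/J)_\gamma\le\dim U_{-\gamma}=\dim(\Ub/\Iq)_\gamma
\]
for every $\gamma$. Hence $J=\Iq$. This proves T5 and completes the proof of
the theorem.\hfill$\square$

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section*{Appendix}
\section{The exchange relation for the Lax matrix}

We show that every $L_m$ satisfies \eqref{RLL}. The passage from the factors
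to their product is the argument of \cite[Appendix B]{G1}. Superscripts $1$
and $2$ have the same meaning as in \eqref{RLL}.

\smallskip
\noindent\emph{One factor.} Write $G_m=1+z_mg(\lambda)$, where $g(\lambda)$ is
$E_{12}$ or $\lambda E_{21}$, and compare the powers of $z_m$ in \eqref{RLL}.
The constant terms agree because $RH=HR$. The quadratic terms agree because
$g^1Hg^2=g^2Hg^1=p\,g(\lambda)\otimes g(\mu)$, and this matrix, whose only
non-zero entry is in a corner, commutes with $R$. The linear terms agree if
$R(g^1H+Hg^2)=(g^2H+Hg^1)R$. Written out, this condition is
\begin{align*}
R_0\binom{1}{p}&=\kappa\binom{p}{1},&
(p,\,1)R_0&=\kappa\,(1,\,p)&&\text{for }g=E_{12},\\
R_0\binom{p\mu}{\lambda}&=\kappa\binom{\mu}{p\lambda},&
(\lambda,\,p\mu)R_0&=\kappa\,(p\lambda,\,\mu)&&\text{for }g=\lambda E_{21}.
\end{align*}
All four equalities follow from $p^2=q$.

\smallskip
\noindent\emph{Products.} Put $M=L_{m-1}$ and $G=G_m$. The $(i,j)$ entry of
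either matrix has degree $i-j$. So \eqref{comm} gives
$M_{kl}G_{ij}=q^{(i-j)(k-l)}G_{ij}M_{kl}$, for any values of the spectral
parameters. The diagonal entry of $H$ with index $ik$ is $p^{(i-k)^2}$, and
\[
(j-k)^2+(i-l)^2-(i-k)^2-(j-l)^2=2(i-j)(k-l).
\]
Comparing the entries $(ik,jl)$, we get $G^1HM^2=HM^2H^{-1}G^1H$. Therefore
\[
L_m^1HL_m^2=(M^1HM^2)\,H^{-1}\,(G^1HG^2),
\]
and the same holds with the superscripts $1$ and $2$ exchanged. Since $R$
commutes with $H$, relation \eqref{RLL} for $M$ and for $G$ implies
\eqref{RLL} for $L_m$.\hfill$\square$

\end{document}
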